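\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title[Spanning hypercubes in pseudorandom graphs]{Spanning Hypercubes in Pseudorandom Graphs\\ of Density One Half and Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Bollob\'as conjectured that the random graph of density $1/2$ on $2^d$ vertices contains a spanning hypercube $Q_d$. Riordan proved this by a second moment argument, which gives no information about any particular graph.

We prove a deterministic counterpart. There is an absolute constant $C$ such that, for large $d$, a graph on $n=2^d$ vertices contains $Q_d$ whenever each set of $k\le200$ vertices has $(2^{-k}\pm d^{-C})n$ common neighbours. If the error term is polynomially small in $n$, then the density can be lowered to a constant below $1/2$, where most sets of $d$ vertices have no common neighbour at all.
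\end{abstract}

\maketitle

\section{Introduction}

A basic task in the study of pseudorandom graphs is to decide which spanning subgraphs of a random graph are already forced by a few of its statistics; see the survey~\cite{KS}. For spanning subgraphs of bounded degree there are general tools, such as the blow-up lemmas of~\cite{ABHKP}. Much less is known when the degree is logarithmic in the number of vertices. The standard example is the hypercube $Q_d$, whose vertices are the elements of $\{0,1\}^d$, two being adjacent if they differ in one coordinate.

Erd\H{o}s and Bollob\'as conjectured that $G(2^d,1/2)$ contains $Q_d$ with high probability. Alon and F\"uredi~\cite{AF} proved the corresponding statement for every fixed density $p>1/2$. Density $1/2$ is a natural barrier for methods which place a vertex in the common neighbourhood of its embedded neighbours, because $d$ vertices have about $(2p)^d$ common neighbours on average. Riordan~\cite{Riordan} settled the conjecture, for every fixed $p>1/4$, by estimating the variance of the total number of spanning cubes. His argument uses the independence of all the edges, and it does not identify a pseudorandomness condition which forces a cube.

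Known results for deterministic hosts need more vertices. Conlon, Fox and Sudakov~\cite{CFS} showed that a graph of density $1/2$ on $C4^d$ vertices contains $Q_d$, and Tikhomirov~\cite{Tik} reduced the number of vertices to $2^{(2-c)d}$. For fixed $d$ and very large hosts, Janzer and Sudakov~\cite{JS} went beyond the density at which $d$ vertices have common neighbours. Recently, OpenAI~\cite{OpenAI} proved that the Ramsey number of $Q_d$ is $O(2^d)$. That proof treats very evenly coloured graphs, but it requires the host to be larger than the cube by a large factor.

In this paper we ask whether the Erd\H{o}s--Bollob\'as conjecture holds for pseudorandom graphs. To our knowledge this was open, and we show that it does. Call a graph $\Gamma$ on $M$ vertices \emph{$(p,\eps)$-typical} if every set $S$ of at most $200$ vertices has $(p^{|S|}\pm\eps)M$ common neighbours. Conditions of this kind are familiar from design theory~\cite{Keevash}. Our results apply to $\Gamma$ itself, and also to its large induced subgraphs.

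\begin{theorem}[density one half]\label{thm:half}
There is an absolute constant $C$ such that the following holds for each $\alpha>0$ and all sufficiently large $d$. Let $\Gamma$ be a $(p,d^{-C})$-typical graph with $p\ge1/2$. Then every induced subgraph of $\Gamma$ with $2^d\ge\alpha|V(\Gamma)|$ vertices and minimum degree at least $\alpha2^d$ contains $Q_d$.
\end{theorem}

\begin{theorem}[density below one half]\label{thm:below}
The following holds for each $\alpha>0$, each $0<\eta\le1$ and all sufficiently large $d$. Let $\Gamma$ be a $(p,2^{-\eta d})$-typical graph with
\[p\ge\tfrac12-10^{-6}\eta\,.\]
Then every induced subgraph of $\Gamma$ with $2^d\ge\alpha|V(\Gamma)|$ vertices and minimum degree at least $\alpha2^d$ contains $Q_d$.
\end{theorem}

For example, the Paley graph of order $q$ is $(1/2,O(q^{-1/2}))$-typical by Weil's bound~\cite{BT}. So every set of $2^d\ge\alpha q$ vertices in it which induces a graph of linear minimum degree is spanned by a cube. This remains true after up to $q/(\log q)^{C+1}$ adjacencies at each vertex have been changed arbitrarily. The constants in our theorems are not optimised. However, the method falls short of Riordan's density $1/4$ for a reason explained in Section~\ref{sec:concl}.

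\subsection*{Outline of the proofs}
We write $Q_d$ as the Cartesian product of $Q_a$ and a small cube $Q_b$ on $m=2^b$ vertices, and embed it one subcube $\{x\}\times Q_b$ at a time. The subcubes over the even vertices of $Q_a$ are embedded at random. Each vertex of a subcube over an odd vertex then has $a=d-b$ embedded neighbours, and so has a list of at least $m^{0.9}$ possible images.

These lists are too short for a greedy embedding of $Q_b$. They would be long enough for Riordan's argument if they were independent random sets. We show that boundedly many random entries from each list are almost exactly independent, and that this is all the independence one needs (Lemma~\ref{lem:main}). The local lemma then gives good lists for all odd subcubes at once.

It remains to make the embedding bijective. We move through the layers of $Q_a$ in order. Each layer is small compared with the remaining part of the host, and so its subcubes can be embedded disjointly. The few vertices left over at the end are covered by absorption.

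\subsection*{Organisation}
Section~\ref{sec:tools} collects notation and tools. In Section~\ref{sec:proof} we describe the embedding algorithm and deduce both theorems from a series of lemmas. Section~\ref{sec:copies} studies random copies of $Q_b$. The main lemma is proved in Section~\ref{sec:main}, and the lemmas about the algorithm in Section~\ref{sec:steps}. Section~\ref{sec:concl} contains open questions.

\section{Notation and tools}\label{sec:tools}

We write $N(S)$ for the common neighbourhood of a vertex set $S$ in the host graph, and $e(A,B)$ for the number of adjacent pairs in $A\times B$. The sets $A$ and $B$ may overlap. We identify $Q_b$ with its vertex set, and for $S\subseteq Q_b$ we let $e(S)$ be the number of cube edges inside $S$. A \emph{layer} of a cube is the set of vertices with a given number of ones. A vertex is \emph{even} or \emph{odd} according to this number. Asymptotic notation refers to $d\to\infty$, and $(x)_r=x(x-1)\cdots(x-r+1)$.

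The edge-isoperimetric inequality for the cube~\cite{Harper} gives
\begin{equation}\label{eq:iso}
e(S)\le\tfrac12|S|\log_2|S|\qquad\text{for all non-empty }S\subseteq Q_b\,.
\end{equation}
We use Chernoff's inequality for binomial and hypergeometric variables without further comment. We also need Finner's inequality~\cite{Finner}. It states that if $g_1,\dots,g_t\ge0$ are functions of independent random variables, and each variable occurs in at most $b$ of them, then $\Exp\prod_ig_i\le\prod_i(\Exp g_i^b)^{1/b}$.

The next lemma is the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ES}, with the hypothesis stated as in~\cite{ABSS}. Its last assertion is the induction hypothesis of the usual proof.

\begin{lemma}[local lemma]\label{lem:LLL}
Consider finitely many events $\cE_i$, and a graph on them with maximum degree at most $\Delta$, where $\Delta\ge1$. Suppose that each $\cE_i$ has probability at most $q$ conditioned on the failure of any set of its non-neighbours, and that $4\Delta q\le1$. Then with positive probability no $\cE_i$ occurs. Moreover, each $\cE_i$ has probability at most $2q$ conditioned on the failure of any set of the other events.
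\end{lemma}

For the absorption we use the following graphs.

\begin{lemma}[Montgomery~\cite{Mont}]\label{lem:template}
For all sufficiently large $h$ there is a bipartite graph with maximum degree at most $100$ and with classes $I$ and $Z_1\mathbin{\dot\cup}Z_2$, where $|I|=3h$ and $|Z_1|=|Z_2|=2h$, which has a perfect matching between $I$ and $Z_1\cup Z'$ for each $h$-element set $Z'\subseteq Z_2$.
\end{lemma}

\section{Proof of the main theorems}\label{sec:proof}

Both theorems will be reduced to the following situation, which we assume from now on.

\begin{setup}\label{setup}
Let $\alpha>0$ be fixed and let $d$ be large. Let $d=a+b$, $n=2^d$ and $m=2^b$, and suppose that
\[d^{500}\le m\le n^{1/1000}\,,\qquad p\le\tfrac12\,,\qquad np^d\ge m^{-1/100}\,.\]
Let $\Gamma$ be a $(p,m^{-200})$-typical graph on $M$ vertices. Let $G=\Gamma[V]$, where $|V|=n\ge\alpha M$ and $\delta(G)\ge\alpha n$. Put
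\[h=\lfloor n/d^6\rfloor\,,\qquad n_0=\lceil n/d^{14}\rceil\,,\qquad K=d^{20}\,,\qquad\gamma=\min\{\alpha,2^{-105}\}\,.\]
\end{setup}

These assumptions imply
\begin{equation}\label{eq:par}
p\ge0.49\,,\qquad p^{-b}\le m^{1.03}\,,\qquad m^{0.99}\le np^a\le m\,,\qquad p^{a/3}\le m^{-333}\,.
\end{equation}

For $\xi>0$, a \emph{$\xi$-frame} is a family $(B_z)_{z\in Q_b}$ of subsets of $V$ such that
\[\big|e(A,A')-p|A||A'|\big|\le\xi|B_z||B_{z'}|\]
for each edge $zz'$ of $Q_b$ and all $A\subseteq B_z$ and $A'\subseteq B_{z'}$. We use typicality only through the following lemma.

\begin{lemma}\label{lem:clean}
\leavevmode
\begin{enumerate}
\item Let $U\subseteq V$ have size $\beta M$, and let $\tau>0$ satisfy $\beta\tau^2\ge6m^{-200}$. There is a set $R$ with $|R|\le200/(\beta\tau^2)$ such that $|N(S)\cap U|=(p^{|S|}\pm\tau)|U|$ for all $S\subseteq V\setminus R$ with $|S|\le100$.
\item Any family $(B_z)_{z\in Q_b}$ of subsets of $V$, each of size at least $n/m$, is an $m^{-60}$-frame. There is an injective homomorphism $\phi\colon Q_b\to G$ with $\phi(z)\in B_z$ for all $z$.
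\end{enumerate}
\end{lemma}

A \emph{copy} in a set $U\subseteq V$ is an injective homomorphism from $Q_b$ to $G[U]$. Copies are \emph{disjoint} if their images are. A family $(T_z)_{z\in Q_b}$ of $s$-element sets is \emph{spread} if there is a random homomorphism $\psi\colon Q_b\to G$ such that
\[\psi(z)\in T_z\qquad\text{and}\qquad\Prob\big(\psi(z)=v\big)\le6/s\qquad\text{for all $z$ and $v$.}\]
A family $(L_z)_{z\in Q_b}$ is \emph{$s$-rich} if its members are pairwise disjoint and have size at least $2s$, and if independent uniformly random $s$-element subsets of them form a spread family with probability at least $1/2$.

Our main lemma says that the common neighbourhoods of random copies turn a frame into a smaller frame or into a rich family, according to their expected size.

\begin{lemma}[main lemma]\label{lem:main}
Let $U\subseteq V$ with $|U|\ge n_0$, let $a/3\le j\le a$, and let $\phi_1,\dots,\phi_j$ be a uniformly random sequence of pairwise disjoint copies in $U$. Given sets $(B_z)_{z\in Q_b}$, put
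\[L_z=B_z\cap N\big(\{\phi_1(z),\dots,\phi_j(z)\}\big)\qquad\text{and}\qquad\ell_z=p^j|B_z|\,.\]
\begin{enumerate}
\item Suppose that $(B_z)$ is an $m^{-60}$-frame and $\ell_z\ge m^{100}$ for all $z$. Then with probability at least $1-2/m$ there is an $m^{-12}$-frame $(L'_z)$ with $L'_z\subseteq L_z$ and $\ell_z/2\le|L'_z|\le2\ell_z$ for all $z$.
\item Suppose that $(B_z)$ is an $m^{-12}$-frame, that $s\ge m^{0.9}$ is an integer, and that $4s\le\ell_z\le m^{1.1}$ for all $z$. Then with probability at least $1-2/m$ there is an $s$-rich family $(L'_z)$ with $L'_z\subseteq L_z$ for all $z$.
\end{enumerate}
\end{lemma}

\subsection*{Dividing the cube}
We regard $Q_d$ as the Cartesian product of $Q_a$ and $Q_b$, and call $\{x\}\times Q_b$ the \emph{block} of $x\in Q_a$. Let $w_0$ and $w_1$ be even integers nearest to $0.4a$ and $0.6a$. We partition the even vertices of $Q_a$ into sets $X_1,\dots,X_T$. The set $X_1$ consists of those with at most $w_0$ ones, the set $X_T$ consists of those with at least $w_1$ ones, and $X_2,\dots,X_{T-1}$ are the remaining even layers in increasing order.

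Let $Y_i$ be the set of odd vertices $y\in Q_a$ for which $i$ is the largest index such that $y$ has a neighbour in $X_i$. A vertex of $Y_i$ either has all its neighbours in $X_i$, or has at least $a/3+1$ neighbours in each of $X_{i-1}$ and $X_i$ and none elsewhere. Put
\[\sigma_i=m\big(|X_i|+|Y_i|\big)\qquad\text{and}\qquad\rho_i=\sigma_i+\dots+\sigma_T\,.\]
Let $X_{i_0}$ be a largest even layer. Let $i_1$ and $i_2$ be the first indices with $\rho_{i_1}\le1.1h$ and $\rho_{i_2}\le h/2$. Then
\begin{gather}
\sigma_i\le d^{-1/3}\max\{\rho_i,h\}\qquad\text{for all }i\,,\label{eq:L1}\\
m|X_{i_0}|\ge n/d\qquad\text{and}\qquad\rho_{i_0+2}\ge n/3\,,\label{eq:L2}\\
m|X_i|\ge\sigma_i/3\ge h/(10d)\qquad\text{for }i_1\le i\le i_2+1\,.\label{eq:L3}
\end{gather}
Indeed, $\sigma_1$ and $\sigma_T$ are at most $e^{-\Omega(d)}n$. If $\rho_i\ge h/4$, then the vertices of $X_i$ have at most $a/2+O(\sqrt{d\log d})$ ones. In this range each layer is at least $1-O(\sqrt{\log d/d})$ times as large as the one before it, so $\rho_i=\Omega(\sigma_i\sqrt{d/\log d})$. Since the layers decrease beyond the middle, \eqref{eq:L1} and \eqref{eq:L2} follow. For the indices in \eqref{eq:L3} we have $|X_i|=(1+o(1))|Y_i|$ and $\sigma_i\ge\rho_i/d\ge h/(3d)$.

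\subsection*{The algorithm}
The blocks of $Y_i$ will be embedded in a set $W_i$ of size $\lceil d^{1/10}\sigma_i\rceil+n_0$. Each $W_i$ is divided into $K$ \emph{classes} whose sizes differ by at most one. We put
\[s_i=\big\lfloor\gamma p^a|W_i|/(32K)\big\rfloor\,,\]
so that $s_i\ge m^{0.9}$ by \eqref{eq:par}. The sets $W_i$, $A_i$ and $A^\pm$ below are \emph{reserved} from the moment they are chosen until the end of the stage in which they are used. A vertex is \emph{free} if it is neither an image nor reserved. We call a set $S$ of at most $100$ vertices \emph{popular} if $|N(S)\cap V|\ge\gamma n$. Every singleton is popular.

\medskip\noindent\textbf{Stage 0.}
Choose at random a partition $V=V_0\cup Z_1\cup Z_2$ with $|Z_1|=|Z_2|=2h$. Then choose at random disjoint sets
\[A^+,\,W_{i_0},\,W_{i_0+1}\subseteq V_0\qquad\text{and}\qquad A^-,\,W_{i_2+1},\,W_{i_2+2}\subseteq Z_2\,,\]
where $|A^+|=\lceil n/d\rceil$ and $|A^-|=\lceil h/d\rceil$. Divide these four sets $W_i$ into classes at random. With probability $1-o(1)$, for every popular $S$ the set $N(S)$ contains at least a $\gamma/2$ fraction of $A^+$, of $A^-$, and of each of these classes. Lemma~\ref{lem:clean}(a), with $U=V$ and $\tau=p^{100}/2$, gives a set $R$ of bounded size. With probability $1-o(1)$ the set $Z_1\cup Z_2$ avoids $R$, and then all its subsets of size at most $100$ are popular. Fix a choice with both properties, and place the graph of Lemma~\ref{lem:template} on $Z_1$, $Z_2$ and an abstract set $I$.

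We now \emph{pin} the neighbourhoods of the $3h$ vertices of $I$ in the layer $X_{i_0}$, using $A^+$. This means the following. Fix a set $D$ of at least $m/(2b^2)$ even vertices of $Q_b$, no two with a common neighbour. Choose at most $6b^2h/m+1$ vertices of $X_{i_0}$, no two with a common neighbour, and call them \emph{special}. There are enough of these by \eqref{eq:L2}. Assign the $3h$ sets to distinct vertices $(x,z)$ with $x$ special and $z\in D$. These vertices are left unembedded for now. Embed all other vertices of the special blocks injectively in $A^+$, preserving edges, so that the neighbours of a vertex which was assigned the set $S$ go to $N(S)$. We can do this block by block using Lemma~\ref{lem:clean}(b), because only $o(|A^+|)$ vertices are used.

For special $x$, let $\Phi_x(z)$ be the set assigned to $(x,z)$ if there is one, and otherwise the singleton consisting of its image. Each $y\in Y_i$ has an \emph{initial frame} for each class $W$ of $W_i$. This frame is $B_z=W\cap N(\Phi_x(z))$ if $y$ has a special neighbour $x$, which is then unique, and $B_z=W$ otherwise.

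\medskip\noindent\textbf{Stage $i$,} for $i=1,\dots,T$, has three steps.

\smallskip\noindent\emph{Step 1.}
If $i=i_2$, we first pin the unused vertices of $V_0$, as singletons, in the layer $X_{i_2+1}$, using $A^-$. Each vertex to which a singleton $\{v\}$ is assigned is embedded to $v$. This creates further special vertices, and it happens before the initial frames of their neighbours are needed.

Next we choose $W_{i+1}$ among the free vertices, unless $i=T$ or it has been chosen already. If $i=1$ we also choose $W_1$. We always take $W_j\subseteq V_0$ for $j<i_1$ and $W_j\subseteq Z_2$ for $j\ge i_1$. Then we choose a set $A_i$ of $m|X_i|+n_0$ free vertices, taking as many as possible from $V_0$ and the rest from $Z_2$.

\smallskip\noindent\emph{Step 2.}
Consider a uniformly random family of pairwise disjoint copies $\phi_x$ in $A_i$, indexed by the non-special vertices $x\in X_i$. Let $y$ be a vertex with a neighbour in $X_i$. Each current frame of $y$, together with the copies of the non-special neighbours of $y$ in $X_i$, defines sets $L_z$ as in Lemma~\ref{lem:main}. Let $\cE_y$ be the event that for one of these $K$ frames the relevant conclusion of that lemma fails. The relevant conclusion is (a) if $y\in Y_{i+1}$, and (b) with $s=s_i$ if $y\in Y_i$.

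We sample the copies conditioned on no $\cE_y$ occurring, and embed $(x,z)$ to $\phi_x(z)$. We then replace each of the frames concerned by a family $(L'_z)$ as in the lemma.

\smallskip\noindent\emph{Step 3.}
Each $y\in Y_i$ now has $K$ families, all $s_i$-rich, one in each class of $W_i$. We choose pairwise disjoint copies $\psi_y$ for $y\in Y_i$, where $\psi_y(z)\in L'_z$ for all $z$ for one of the families $(L'_z)$ of $y$. We embed $(y,z)$ to $\psi_y(z)$. If there are no such copies, the algorithm fails.

\medskip

The following three lemmas show that the algorithm is likely to finish.

\begin{lemma}[Step 1]\label{lem:step1}
Whenever Step~1 is reached, it can be carried out.
\end{lemma}

\begin{lemma}[Step 2]\label{lem:step2}
Whenever Step~2 is reached, there is a family of copies for which no $\cE_y$ occurs.
\end{lemma}

\begin{lemma}[Step 3]\label{lem:step3}
For each $i$, the algorithm fails in Step~3 of Stage~$i$ with probability $O(n^{-1/2})$.
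\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:half} and~\ref{thm:below}]
We first reduce to Setup~\ref{setup}. Suppose that $\Gamma$ is $(p,\eps)$-typical with $p>1/2$, and keep each edge independently with probability $1/(2p)$. With probability $1-o(1)$ the resulting graph is $(1/2,\eps+M^{-1/3})$-typical, and the induced subgraph has minimum degree at least $\alpha n/3$. So we may assume $p\le1/2$, at the cost of these changes to $\eps$ and $\alpha$.

For Theorem~\ref{thm:half}, let $C=10^5+1$ and let $m$ be the power of two in $[d^{500},2d^{500})$. For Theorem~\ref{thm:below}, let $b=\lfloor\eta d/1000\rfloor$. In the second case $n^{-\eta}+n^{-1/3}\le m^{-200}$ and
\[np^d\ge(1-2\cdot10^{-6}\eta)^d\ge2^{-b/100}\,.\]
Thus Setup~\ref{setup} holds in both cases.

Since $T\le d$, Lemmas~\ref{lem:step1}--\ref{lem:step3} show that the algorithm finishes with probability $1-o(1)$. It then has embedded all vertices of $Q_d$ except the $3h$ left aside in Stage~0. The map is injective and preserves edges, and its image contains $V_0$ and lies in $V_0\cup Z_2$. As $|V_0|=n-4h$, the set $Z'$ of unused vertices of $Z_2$ has size $h$.

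Take a perfect matching between $I$ and $Z_1\cup Z'$. If a vertex of $Q_d$ was assigned the neighbourhood $S$ of $\iota\in I$, embed it to the partner of $\iota$. This partner belongs to $S$, and all neighbours of the vertex in $Q_d$ were embedded in $N(S)$. So we obtain an embedding of $Q_d$ in $G$.
\end{proof}

\section{Random copies of a small cube}\label{sec:copies}

Let $(B_z)$ be an $m^{-12}$-frame with $|B_z|\ge m^{10}$ for all $z$. Put $\zeta=m^{-4}$ and $e_0=e(Q_b)=bm/2$. A map $\phi\in\prod_zB_z$ is \emph{regular} if it is an injective homomorphism and
\begin{equation}\label{eq:regular}
\big|B_z\cap N(\phi(J))\big|=(p\pm\zeta)^{|J|}|B_z|
\end{equation}
for every $z$ and every set $J$ of neighbours of $z$. We define
\[f(\phi)=\begin{cases}p^{-e_0}&\text{if $\phi$ is regular,}\\0&\text{otherwise.}\end{cases}\]

The \emph{greedy map} into the frame is the following random element of $\prod_zB_z$. We treat the vertices of $Q_b$ in a fixed order, with the even ones first. The \emph{candidate set} of $z$ consists of the vertices of $B_z$ adjacent to the images of all earlier neighbours of $z$. If there are fewer than $m^{-1.1}|B_z|$ of these, we let the candidate set be $B_z$ instead. The image of $z$ is chosen uniformly from its candidate set.

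\begin{lemma}\label{lem:greedy}
The greedy map is regular with probability $1-O(m^{-3})$. It equals a given regular map with probability $(1\pm m^{-2})p^{-e_0}\prod_z|B_z|^{-1}$. If $\phi$ is uniform on $\prod_zB_z$, then $\Exp f(\phi)=1+O(m^{-2})$, and for every $S\subseteq Q_b$ we always have
\begin{equation}\label{eq:fS}
\Exp\big[f(\phi)\,\big|\,\phi|_S\big]\le(1+m^{-2})\,p^{-e(S)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the greedy map satisfies \eqref{eq:regular} for all sets $J$ embedded so far, and that $z'$ is next. Let $z$ be a neighbour of $z'$, and let $J$ be a set of embedded neighbours of $z$. By \eqref{eq:par}, the set $F=B_z\cap N(\phi(J))$ has size at least $m^{-1.1}|B_z|$. By the definition of a frame, the number of $v\in B_{z'}$ with $|N(v)\cap F|\ne(p\pm\zeta)|F|$ is at most
\begin{equation}\label{eq:exceptional}
2m^{-12}m^{1.1}\zeta^{-1}|B_{z'}|=2m^{-6.9}|B_{z'}|\,.
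\end{equation}
Such a vertex is chosen with probability at most $2m^{-5.8}$, and there are at most $bm^2$ triples $(z',z,J)$. Some image is repeated with probability at most $m^2m^{1.1}m^{-10}$. If none of this happens, no candidate set is replaced and the map is regular.

The second assertion follows from \eqref{eq:regular} applied to the odd vertices, since $(1\pm\zeta/p)^{-e_0}=1\pm m^{-2}$. The first two assertions give the value of $\Exp f$.

For \eqref{eq:fS} we count the regular maps with given values on $S$. By \eqref{eq:regular}, an even vertex $z\notin S$ with $t$ neighbours in $S$ has at most $(p+\zeta)^t|B_z|$ possible images. Once all even vertices have images, an odd vertex $z\notin S$ has at most $(p+\zeta)^b|B_z|$. Each edge not inside $S$ contributes one factor $p+\zeta$ to this count, which proves the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
For (a), let $S_1,\dots,S_t$ be a maximal family of disjoint sets of size at most $100$ which violate the conclusion. Let $g_i=\pm(\mathbf1_{N(S_i)}-p^{|S_i|})$, with the sign chosen so that the average of $g_i$ on $U$ exceeds $\tau$. Taking expectations over a uniformly random vertex of $\Gamma$, we have $\Exp g_i^2\le1$. Typicality gives $|\Exp g_ig_j|\le3m^{-200}$ for $i\ne j$. By the Cauchy--Schwarz inequality on $U$,
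\[\beta t^2\tau^2\le\Exp(g_1+\dots+g_t)^2\le t+3m^{-200}t^2\,.\]
So $t\le2/(\beta\tau^2)$, and we can take $R=S_1\cup\dots\cup S_t$.

For (b), let $A\subseteq B_z$ and $A'\subseteq B_{z'}$. The required inequality is trivial if $|A'|\le m^{-60}|B_{z'}|$. Otherwise apply (a) to $A'$, with $\beta\ge m^{-62}$ and $\tau=m^{-61}$. Then $|R|\le200m^{184}\le m^{-61}|B_z|$, and so
\[\big|e(A,A')-p|A||A'|\big|\le\tau|A||A'|+|R||A'|\le m^{-60}|B_z||B_{z'}|\,.\]
The homomorphism exists by Lemma~\ref{lem:greedy}.
\end{proof}

We next compare uniformly random copies in a set $U$ with greedy maps into the frame all of whose members are $U$.

\begin{lemma}\label{lem:uniform}
Let $U\subseteq V$ with $|U|\ge n_0$, and let $r\le d^3$.
\begin{enumerate}
\item If $r$ copies in $U$ are chosen independently and uniformly, they are pairwise disjoint with probability $1-o(1/m)$. A uniformly random sequence of $r$ pairwise disjoint copies is within total variation distance $1/m$ of a sequence of $r$ independent greedy maps.
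\item Let $S\subseteq Q_b$ with $|S|\le8$, and let $F_z\subseteq U$ for $z\in S$. A uniformly random copy $\phi$ in $U$ satisfies $\phi(z)\in F_z$ for all $z\in S$ with probability at most $\prod_{z\in S}(|F_z|/|U|)+1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start by bounding the total number of copies. Let $u_1,\dots,u_b$ be independent and uniform in $U$, and let $g$ be the fraction of $U$ adjacent to all of them. Put $U_0=U$. Let $U_i$ be $U_{i-1}\cap N(u_i)$, enlarged within $U_{i-1}$ to size $\lceil p|U_{i-1}|\rceil$ if it is smaller than this. By \eqref{eq:exceptional}, given $u_1,\dots,u_{i-1}$, we have $|U_i|\le(p+\zeta)|U_{i-1}|$ except with probability $2m^{-6.9}$. As $g\le\prod_i|U_i|/|U_{i-1}|$, we get
\[(\Exp g^b)^{1/b}\le(p+\zeta)^b+2m^{-6.9}\le(1+m^{-3.5})p^b\,.\]
Now choose the images of the even vertices of $Q_b$ independently and uniformly. Each of the $m/2$ odd vertices contributes a factor distributed as $g$ to the homomorphism density, and each even vertex occurs in $b$ factors. By Finner's inequality there are at most $(1+m^{-2})p^{e_0}|U|^m$ copies in $U$.

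Together with Lemma~\ref{lem:greedy}, this shows that all but an $O(m^{-2})$ fraction of the copies are regular. It also shows that a uniformly random copy is within total variation distance $O(m^{-2})$ of the greedy map. Among $r$ independent greedy maps, two have a common image with probability at most $(rm)^2m^{1.1}/n_0$. This proves (a).

For (b), it is therefore enough to bound the expectation of $f(\phi)\prod_{z\in S}\mathbf1_{F_z}(\phi(z))$ for $\phi$ uniform on $U^{Q_b}$. By \eqref{eq:fS}, this is at most $(1+m^{-2})p^{-e(S)}$ times the probability that $\phi|_S$ is a homomorphism with $\phi(z)\in F_z$ for $z\in S$. Replace the indicators of the $e(S)$ edges by $p$, one at a time. By the frame property each replacement changes this probability by at most $m^{-12}$, and (b) follows.
\end{proof}

\section{The probability of obtaining rich lists}\label{sec:main}

We first consider lists whose entries are truly independent. Let $(B_z)$ and $f$ be as in Section~\ref{sec:copies}, and let $s\ge m^{0.9}$. An \emph{array} consists of \emph{entries} $v_{z,i}\in B_z$ for $z\in Q_b$ and $i\in[s]$. Each index vector $(i_z)\in[s]^{Q_b}$ selects the map $z\mapsto v_{z,i_z}$. Let $F$ be the average of $f$ over all index vectors, and let $F_{z,i}$ be the average over those with $i_z=i$. Write $\mu=\Exp f(\phi)$ and $\mu_z(v)=\Exp[f(\phi)\mid\phi(z)=v]$, where $\phi$ is uniform on $\prod_zB_z$. By Lemma~\ref{lem:greedy} we have $\mu=1+o(1)$ and $\mu_z(v)\le2$.

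The overlap estimate in the next proof is of the kind used by Riordan~\cite{Riordan}, and the averaging over subarrays is Hoeffding's device~\cite{Hoeffding}.

\begin{lemma}\label{lem:moments}
If the entries are independent and uniform, then $\Exp F^{40}$ and $\Exp F_{z,i}^{40}$ are $O(1)$, and
\begin{equation}\label{eq:central}
\Exp(F-\mu)^{40}=O(m^{-4})\qquad\text{and}\qquad\Exp\big(F_{z,i}-\mu_z(v_{z,i})\big)^{40}=O(m^{-4})\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$. Let $S$ be a random subset of $Q_b$ which contains $z$, and contains each other vertex independently with probability $q=m^{-0.68}$. We claim that
\begin{equation}\label{eq:overlap}
\Exp\,p^{-e(S)}\le2\,.
\end{equation}
Summing over the possible families of components of $S$ with at least two vertices gives
\[\Exp\,p^{-e(S)}\le\prod_J\big(1+p^{-e(J)}q^{|J\setminus\{z\}|}\big)\,,\]
where $J$ runs over the connected subsets of $Q_b$ with $|J|\ge2$. A given vertex lies in at most $(3b)^t$ connected sets of size $t$. By \eqref{eq:iso} and \eqref{eq:par}, such a set has $p^{-e(J)}\le t^{0.52t}$. The logarithm of the product is therefore at most
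\[\sum_{t=2}^m(m+q^{-1})\big(3bq\,t^{0.52}\big)^t\,.\]
The expression $3bq\,t^{0.52}$ is at most $m^{-0.67}$ for $t\le10$, and at most $m^{-0.15}$ for all $t\le m$. So the sum is $o(1)$, which proves \eqref{eq:overlap}.

We now treat $F_{z,i}$, conditioning throughout on $v_{z,i}$. Let $k=\lfloor m^{1/5}\rfloor$ and $s'=\lfloor s/k\rfloor$. For each $z'\ne z$ choose $k$ disjoint subsets of $[s]$ of size $s'$. Let $F^{(t)}$ be the average of $f$ over the index vectors which use $i$ at $z$ and the $t$th subset at every other coordinate. The variables $F^{(1)},\dots,F^{(k)}$ are independent, with mean $\mu_z(v_{z,i})$.

To bound $\Exp(F^{(t)})^{40}$, choose $40$ of its index vectors independently and uniformly. Let $S_r$ consist of $z$ and the coordinates at which the $r$th vector agrees with an earlier one. Given the vectors, we apply \eqref{eq:fS} to them in reverse order. This bounds the expected product of the $40$ values of $f$ by $\prod_r2p^{-e(S_r)}$. Given the earlier vectors, the coordinates other than $z$ lie in $S_r$ independently, each with probability at most $40/s'\le q$. So $\Exp(F^{(t)})^{40}\le4^{40}$ by \eqref{eq:overlap}.

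Expand the $40$th power of $\sum_t(F^{(t)}-\mu_z(v_{z,i}))$. A term has expectation zero unless each $t$ occurring in it occurs at least twice. Hence the average of $F^{(1)},\dots,F^{(k)}$ has $40$th central moment $O(k^{-20})=O(m^{-4})$. Finally, $F_{z,i}$ is the mean of these averages over all choices of the subsets. Jensen's inequality gives both assertions about $F_{z,i}$. For $F$ the proof is the same, with no conditioning and with subsets chosen at every coordinate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:uniform}(a), it is enough to prove both parts with failure probability $1/m$ when $\phi_1,\dots,\phi_j$ are independent greedy maps into $U$. We run these $j$ processes in parallel, one vertex $z\in Q_b$ at a time.

When we reach $z$, the $j$ candidate sets are known, and each has size at least $m^{-1.2}M$. Apply Lemma~\ref{lem:clean}(a) to each of them with $\tau=m^{-61}$. Let $R_z$ be the union of the resulting sets, so that $|R_z|\le m^{124}$. We define $L'_z$ as the union of $L_z\setminus R_z$ and a random subset of $B_z\cap R_z$, which contains each element independently with probability $p^j$. The images $\phi_1(z),\dots,\phi_j(z)$ are conditionally independent. So, conditioned on everything exposed before $z$,
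\begin{equation}\label{eq:kwise}
\Prob(S\subseteq L'_z)=(1\pm m^{-60})\,p^{j|S|}\qquad\text{for all $S\subseteq B_z$ with $|S|\le100$.}
\end{equation}
By \eqref{eq:par}, we have $L'_z\subseteq L_z$ for all $z$, except with probability $m^{125}p^j\le m^{-200}$.

Put $\theta_z=|L'_z|/\ell_z-1$. Let $S\subseteq B_z$ have size $r\le40$, and let $P$ be a polynomial of degree at most $12$ with bounded coefficients. Expanding the powers of $|L'_z|$ and using \eqref{eq:kwise}, we obtain
\begin{equation}\label{eq:poly}
\Exp\big[P(\theta_z)\,\big|\,S\subseteq L'_z\big]=\Exp P(\theta)+O(m^{-60})\,,
\end{equation}
where $\ell_z(1+\theta)-r$ is binomial with parameters $|B_z|-r$ and $p^j$. The main term depends on $S$ only through $r$. Since $\ell_z\ge m^{0.9}$ in both parts of the lemma, it follows that
\begin{equation}\label{eq:twelve}
\Exp\big[\theta_z^{12}\,\big|\,S\subseteq L'_z\big]=O(\ell_z^{-6}+m^{-60})=O(m^{-5})\,.
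\end{equation}
Taking $S=\emptyset$, we see that $|\theta_z|\le1/2$ for all $z$ with probability $1-O(m^{-4})$.

\smallskip
We now prove (a). Let $g(v,w)$ be $1-p$ if $v$ and $w$ are adjacent, and $-p$ otherwise. For an edge $zz'$ of $Q_b$ put
\[D=\sum_{v,v'\in L'_z}\Big(\sum_{w\in L'_{z'}}g(v,w)g(v',w)\Big)^2\,.\]
By the frame property, the average of $g(v,w)g(v',w)g(v,w')g(v',w')$ over $v,v'\in B_z$ and $w,w'\in B_{z'}$ is $O(m^{-60})$. This holds even for fixed $v'$ and $w'$. Apply \eqref{eq:kwise} at $z$ and at $z'$. The terms with $v=v'$ or $w=w'$ are negligible because $\ell_z,\ell_{z'}\ge m^{100}$, and so $\Exp D=O(m^{-60})\ell_z^2\ell_{z'}^2$.

By Markov's inequality, with probability $1-O(m^{-2})$ we have $D\le m^{-56}\ell_z^2\ell_{z'}^2$ for all edges $zz'$. For $A\subseteq L'_z$ and $A'\subseteq L'_{z'}$, two applications of the Cauchy--Schwarz inequality give
\[\big|e(A,A')-p|A||A'|\big|\le\big(|A|^2|A'|^2D\big)^{1/4}\le2m^{-14}|L'_z||L'_{z'}|\,.\]
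So $(L'_z)$ is an $m^{-12}$-frame, as required.

\smallskip
We turn to (b). Here $|B_z|\ge p^{-j}\ge m^{333}$. By \eqref{eq:kwise}, two of the sets $L'_z$ intersect with probability at most $2m^2m^{1.1}p^j=O(m^{-4})$.

Immediately after exposing $L'_z$, we choose entries $v_{z,1},\dots,v_{z,s}$ as follows. Start with $s$ independent uniform elements of $B_z$. If $\theta_z\ge-1/2$, replace the distinct values among them by a uniformly random sequence of distinct elements of $L'_z$. Otherwise leave them unchanged. We claim that, conditioned on everything exposed before $z$, any $40$ of these entries have joint density $1+O(m^{-5})$ with respect to the uniform measure on $B_z^{40}$.

The pattern of repetitions has the correct distribution, and so do the entries when $\theta_z<-1/2$. So consider $r\le40$ entries which are to be distinct, and a sequence of distinct values forming a set $S$. The probability that $\theta_z\ge-1/2$ and that these values are chosen is
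\[\Prob(S\subseteq L'_z)\,\ell_z^{-r}\,\Exp\big[H(\theta_z)\,\big|\,S\subseteq L'_z\big]\,,\qquad\text{where}\quad
H(t)=\begin{cases}\ell_z^r/\big(\ell_z(1+t)\big)_r&\text{if }t\ge-\frac12\,,\\0&\text{otherwise.}\end{cases}\]
The function $H$ and its first twelve derivatives are bounded on $[-1/2,\infty)$. So its Taylor polynomial $P$ of degree $11$ at zero has bounded coefficients, and $H(t)=P(t)+O(t^{12})$ for all $t\ge-1$. By \eqref{eq:poly} and \eqref{eq:twelve}, the conditional expectation of $H(\theta_z)$ equals $\Exp P(\theta)+O(m^{-5})$, where $\Exp P(\theta)=1+o(1)$ does not depend on $S$. In view of \eqref{eq:kwise}, all sequences of distinct values are thus equally likely up to a factor $1+O(m^{-5})$. This proves the claim.

Multiplying over the $m$ coordinates, any collection of entries with at most $40$ at each coordinate has joint density $1+O(m^{-4})$ with respect to the uniform measure. Expand the two powers in \eqref{eq:central} by the binomial theorem. Up to its coefficient, each term is an average of non-negative functions of such collections. By Lemma~\ref{lem:moments}, its expectation is $O(1)$ for independent uniform entries. So each expectation changes by $O(m^{-4})$, and \eqref{eq:central} holds for our array as well.

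By Markov's inequality, with probability $1-O(ms\cdot m^{-4})=1-O(m^{-1.9})$ we have
\begin{equation}\label{eq:good}
F\ge\tfrac12\qquad\text{and}\qquad F_{z,i}\le3\quad\text{for all $z$ and $i$.}
\end{equation}
In this case choose an index vector with probability proportional to its value of $f$. It selects a homomorphism, and $i_z=i$ with probability $F_{z,i}/(sF)\le6/s$. So if \eqref{eq:good} holds and no coordinate has a repeated entry, then the entries form a spread family.

The absence of repetitions is independent of $(L'_z)$ and has probability $1-o(1)$. Given this event, and given sets $(L'_z)$ with all $\theta_z\ge-1/2$, the entries form independent uniformly random $s$-element subsets of the $L'_z$. If these sets $L'_z$ are disjoint but not $s$-rich, then \eqref{eq:good} fails with conditional probability at least $1/2$. We conclude that $(L'_z)$ is $s$-rich with probability $1-O(m^{-1.9})$.
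\end{proof}

\section{Analysing the three steps}\label{sec:steps}

Step~1 only requires us to count vertices.

\begin{proof}[Proof of Lemma~\ref{lem:step1}]
By \eqref{eq:L1}, the sets $A_i$, $W_i$ and $W_{i+1}$ have total size $o(\max\{\rho_i,h\})$. For $i\le i_0+1$ there are $\rho_i-o(n)\ge n/4$ free vertices in $V_0$, which is enough. For $i_0+1<i\le i_1$, induction shows that all $n-\rho_i-3h$ images chosen so far lie in $V_0$. So $V_0$ has exactly $\rho_i-h$ unused vertices. If $i<i_1$, this is at least $\rho_i/11$, which is again enough. At most $\rho_{i_1}\le1.1h$ vertices of $Z_2$ are ever used, and $o(h)$ are reserved at any time. So $Z_2$ always has enough free vertices.

It remains to check the pinning in Stage~$i_2$. At the start of Stage~$i_1$ at most $0.1h$ vertices of $V_0$ are unused, and all of them are free. By \eqref{eq:L1} and \eqref{eq:L3},
\[\sum_{i_1\le i<i_2}m|X_i|\ge\frac{\rho_{i_1}-\rho_{i_2}}3\ge0.19h\,.\]
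Hence not all of the sets $A_i$ with $i_1\le i<i_2$ lie in $V_0$, and one of them contains all the unused vertices of $V_0$. After that stage at most $n_0$ vertices of $V_0$ are unused.

To pin them we need at most $2b^2n_0/m+1$ special vertices. By \eqref{eq:L3}, the layer $X_{i_2+1}$ contains at least $h/(10d^3m)$ vertices with disjoint neighbourhoods, which is more than this. Their blocks use $o(|A^-|)$ vertices, so Lemma~\ref{lem:clean}(b) applies as in Stage~0.
\end{proof}

For Step~2 we use that $n_0$ vertices of $A_i$ stay unused. As in~\cite{ABSS}, such a reservoir keeps the probability of a bad event small however the rest of the random embedding is fixed.

\begin{proof}[Proof of Lemma~\ref{lem:step2}]
We check the hypotheses of Lemma~\ref{lem:main}. A vertex $y$ with a neighbour in $X_i$ has $j\ge a/3$ non-special neighbours there. For $y\in Y_{i'}$, the members of an initial frame have size at least $\gamma|W_{i'}|/(4K)\ge n/m$. So they form an $m^{-60}$-frame by Lemma~\ref{lem:clean}(b).

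If $y\in Y_{i+1}$, then its frames are initial and $j\le2a/3$. Hence $\ell_z\ge p^{2a/3}n/m\ge m^{100}$ by \eqref{eq:par}. If $y\in Y_i$, then its frames are initial or were obtained by one application of part (a). Since $y$ has $a-1$ or $a$ non-special neighbours in total, in either case
\[4s_i\le\frac{\gamma p^a|W_i|}{8K}\le\ell_z\le2p^{a-1}n\le m^{1.1}\,.\]

Families of disjoint copies in $A_i$ exist, by repeated use of Lemma~\ref{lem:clean}(b). Condition on the copies $\phi_x$ for all $x$ not adjacent to $y$. The remaining copies then form a uniformly random sequence of disjoint copies in a set of size at least $n_0$. By Lemma~\ref{lem:main}, the conditional probability of $\cE_y$ is at most $2K/m\le m^{-1/2}$.

Join $\cE_y$ to $\cE_{y'}$ if $y$ and $y'$ have a common neighbour. This graph has maximum degree at most $a^2$, and the non-neighbours of $\cE_y$ are determined by the copies on which we conditioned. So Lemma~\ref{lem:LLL} applies with $q=m^{-1/2}$.
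\end{proof}

For Step~3 we need to know that the lists of different blocks do not overlap much. Let $U_i$ be the set of vertices of $A_i$ left unused by Step~2 of Stage~$i$. Call a set $S$ \emph{$i$-fair} if $|N(S)\cap U_i|\le(p^{|S|}+d^{-2})|U_i|$. The next proof uses the standard comparison for a measure conditioned by the local lemma~\cite{HSS}.

\begin{lemma}\label{lem:tests}
Condition on any history leading to Step~2 of Stage~$i$. Let $X'$ be a set of at most $d^3$ non-special vertices of $X_i$. For $x\in X'$ and $z\in Q_b$ let $S_{x,z}\subseteq V$, with $\sum_z|S_{x,z}|\le8$ for each $x$. The probability that $S_{x,z}$ is $i$-fair and $\phi_x(z)\in N(S_{x,z})$ for all $x\in X'$ and all $z$ is at most
\[4(1+1/d)^{|X'|}\,p^{\sum_{x,z}|S_{x,z}|}\,.\]
\end{lemma}

\begin{proof}
Start from the uniform measure on families of disjoint copies, and condition on the failure of the events $\cE_y$ for which $y$ has no neighbour in $X'$. By Lemma~\ref{lem:LLL}, the at most $ad^3$ other events then all fail with probability at least $1-2ad^3m^{-1/2}\ge1/2$. So it is enough to prove half the stated bound for the uniform measure, conditioned on arbitrary values of the copies outside $X'$.

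Let $U$ be the part of $A_i$ which these copies do not use. Then $U_i\subseteq U$ and $|U\setminus U_i|\le d^3m$. If the event is possible at all, we therefore have
\[|N(S_{x,z})\cap U|\le\big(p^{|S_{x,z}|}+2d^{-2}\big)|U|\qquad\text{for all $x$ and $z$.}\]
By Lemma~\ref{lem:uniform}(a), at the cost of a factor $2$ we may take the copies indexed by $X'$ to be independent and uniform in $U$. By Lemma~\ref{lem:uniform}(b), the copy $\phi_x$ then meets its conditions with probability at most $(1+1/d)p^{\sum_z|S_{x,z}|}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step3}]
Write $s=s_i$. Apply Lemma~\ref{lem:clean}(a) with $\tau=d^{-2}$ to $U_i$, and also to $U_{i-1}$ if $i>1$. Each resulting set has size at most $d^{19}$. Discard the classes of $W_i$ which meet one of these sets. Every set of at most eight vertices from the remaining classes is $i$-fair, and also $(i-1)$-fair if $i>1$.

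For $y\in Y_i$, let $\Lambda_y$ be the union of the members of its rich families in the remaining classes. If $v\in\Lambda_y$, then there is $z$ such that $v$ is adjacent to $\phi_x(z)$ for all non-special neighbours $x$ of $y$. We bound the probability of such adjacencies by using Lemma~\ref{lem:tests} in Stages~$i-1$ and~$i$ in turn. All events below include the requirement that the algorithm reaches Step~3 of Stage~$i$.

\smallskip
We first bound the number of sets $\Lambda_y$ containing a vertex. Partition $Y_i$ into at most $a^2$ parts, such that no two vertices in a part have a common neighbour. Fix a part $Y'$ and a vertex $v$. Let $t$ be the number of $y\in Y'$ with $v\in\Lambda_y$, and put $\lambda=3p^{a-1}m|Y'|$ and $r=2d$. Summing over $r$ distinct vertices of $Y'$ and a coordinate for each gives $\Exp(t)_r\le16\lambda^r$. Hence
\[\Prob(t\ge2\lambda+r)\le16\cdot2^{-r}=16n^{-2}\,.\]
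Recall that $|W_i|\ge d^{1/10}m|Y_i|$. Except with probability $16a^2/n$, every vertex therefore lies in at most
\begin{equation}\label{eq:load}
6p^{a-1}m|Y_i|+2d^3\le Ks/600
\end{equation}
of the sets $\Lambda_y$.

Next we consider intersections. A \emph{clash} at $y$ consists of a vertex $y'\ne y$ of $Y_i$ and a two-element subset of $\Lambda_y\cap\Lambda_{y'}$. Two distinct clashes at $y$ give one of the following configurations:
\begin{itemize}
\item two blocks and three vertices, with six relations of the form $v\in\Lambda_{y'}$;
\item three blocks and $t\in\{2,3,4\}$ vertices, with $t+4$ such relations.
\end{itemize}
In each case there are $u\le8$ relations, and $u-1$ blocks and vertices in total. Once a coordinate is chosen for it, each relation prescribes at least $a-1$ adjacencies. Two relations have at most two of these in common, since two vertices of $Q_a$ have at most two common neighbours. So the expected number of configurations is at most the sum over $6\le u\le8$ of
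\[O\big(n^{u-1}(mp^a)^u\big)=O(m^{16}/n)\,.\]

Thus, except with probability $O(n^{-1/2})$, the bound \eqref{eq:load} holds and no $y$ has two clashes. Assume this from now on. If $y$ has a clash, remove from $\Lambda_y$ a class containing one of the two vertices. Each $y$ still has at least $K/2$ classes, and now
\begin{equation}\label{eq:linear}
|\Lambda_y\cap\Lambda_{y'}|\le1\qquad\text{for all }y\ne y'\,.
\end{equation}

\smallskip
We show by a random greedy process that the copies required in Step~3 exist. Go through $Y_i$ in any order. When we reach $y$, call one of its classes \emph{usable} if the rich family $(L'_z)$ in that class contains a spread family of $s$-element sets $T_z\subseteq L'_z$ consisting of unused vertices. If fewer than $K/10$ classes are usable, stop. Otherwise choose a usable class uniformly, and sample $\psi_y$ from the distribution belonging to its spread family. The sets $T_z$ are disjoint, so $\psi_y$ is a copy. Given the past, it uses any particular vertex with probability at most $q=60/(Ks)$.

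Fix $y$. By \eqref{eq:linear}, an earlier $y'$ can use only one specified vertex of $\Lambda_y$. We can therefore couple the process with independent coins, one for each earlier $y'$ and each with success probability $q$, so that $y'$ uses its specified vertex only if its coin succeeds. Different vertices of $\Lambda_y$ have disjoint sets of coins. By \eqref{eq:load}, each vertex has a successful coin with probability at most $1/10$. After a further independent thinning, the unused part of $\Lambda_y$ thus contains a random set which includes each vertex independently with probability exactly $9/10$.

Consider one class of $y$, with rich family $(L'_z)$. Since $|L'_z|\ge2s$, with probability $1-me^{-\Omega(s)}$ the random set contains at least $s$ vertices of every $L'_z$. In that case choose $s$ of them uniformly for each $z$. By symmetry, this gives independent uniformly random $s$-element subsets of the sets $L'_z$, and these are spread with probability at least $1/2$. So the random set makes each class usable with probability at least $2/5$, independently of the other classes.

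It follows that the process stops at $y$ with probability $e^{-\Omega(K)}=o(1/n)$. With positive probability it never stops, and then it produces the required disjoint copies.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have proved that the common neighbourhoods of bounded sets force a spanning hypercube at the density $1/2$ considered by Erd\H{o}s and Bollob\'as, and somewhat below it. The main question left open is whether this persists down to Riordan's threshold. Given $p>1/4$, does every $(p,n^{-1/2+o(1)})$-typical graph on $n=2^d$ vertices contain $Q_d$? Better constants in our proof would not suffice for this. To approach density $1/4$ we would have to take $b$ close to $d$, whereas the greedy construction of the even blocks requires $np^b\ge1$.

A second question is how far the pseudorandomness can be weakened. Is it enough, at density $1/2$, to assume linear minimum degree and discrepancy $o(n^2)$? Such graphs include blow-ups of small random graphs, in which independently chosen vertices usually have no common neighbour, so a different embedding would be needed. This question is related to the Ramsey number of $Q_d$, which is at least $3\cdot2^{d-1}-1$ and is $O(2^d)$, but whose asymptotic value is not known~\cite{OpenAI}.

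\end{document}
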